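# Robustly Optimal Auctions for Selling Multiple Goods to Multiple Buyers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers several goods to several buyers and knows only summary statistics of the values of product categories. She evaluates a mechanism by its worst revenue over value distributions, information structures and equilibria. We show that separate auctions of category bundles are optimal for every number of buyers. For known means and variances we introduce an auction that turns bids into the steps of a planar random walk. With $N\ge3$ buyers it guarantees the mean less $\sqrt{\rho_N}$ standard deviations, where $\rho_N$ is the expected number of returns of a lattice random walk. No mechanism has a better constant, and every mechanism that attains it reproduces this allocation rule in the limit. First-price, second-price and proportional auctions fall short. With quadratic production costs the new rule is exactly optimal.

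## 1 INTRODUCTION

What auction should a seller run when she has several goods, several buyers, and only a few statistics about demand? For one buyer the answer is known. Carroll (2017) shows that a seller who knows only the marginal distribution of each good's value should sell the goods separately. Che and Zhong (2021) show that a seller who knows a mean and a dispersion moment for each *category* of goods should sell each category as a bundle at a random price. They leave the case of several buyers as their first open problem.

Competition adds two difficulties. The seller must guard against whatever the buyers know about one another, and the random price must be replaced by an auction. The second difficulty arises even with one good. Brooks and Du (2021b) show that a proportional auction is optimal when the seller knows means and an upper bound on values. To our knowledge, no counterpart was known for means and variances, which are Che and Zhong's leading case.

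This paper addresses both difficulties. Values may be arbitrarily correlated across buyers and categories, and the buyers may have any common-prior information. The seller may use any finite mechanism with voluntary participation, and her guarantee must hold in every equilibrium.

Our first result, Theorem 1, shows that **categorical bundling remains optimal with any number of buyers**. The seller can do no better than to run one auction per category, with one bid from each buyer.

Our second and main result, Theorem 2, concerns the auction itself. Suppose each buyer's value has mean $\mu$ and standard deviation at most $\sigma$. In the **random-walk auction**, each bid determines the random length of a step in the plane. A buyer's chance of winning is the probability that his step is longer than the sum of the other steps. With $N\ge3$ buyers this guarantees

$$\mu-\sigma\sqrt{\rho_N},$$

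where $\rho_N$ is the expected number of returns to the origin of simple random walk on $\{0,1,2,\dots\}^N$. The constant is the best possible over all mechanisms. With two buyers the walk is recurrent, no such constant exists, and we find the exact logarithmic correction.

Theorem 3 shows that the rule is **necessary** for the best constant. One consequence is that a buyer must sometimes be hurt when a rival withdraws, which excludes the standard formats. Theorem 4 replaces the fixed supply by a quadratic production cost and solves the problem exactly for all $N$, $\mu$ and $\sigma$.

The paper draws on two literatures. The first studies design under moment conditions or known marginals. Besides the papers above, it includes Carrasco et al. (2018) for one buyer and one good. Suzdaltsev (2020) and Bachrach et al. (2026) study auctions with private values, which we do not assume.

The second studies robustness to information (Bergemann, Brooks and Morris 2016; Du 2018; Brooks and Du 2021a). We take from Brooks and Du (2020, 2024a,b) the use of exponential signals and upward deviations, the construction of payments, and dual reductions. Theorem 1 adapts their duality argument to category ambiguity and unbounded values. It also uses the one-dimensional worst cases of Carroll and of Che and Zhong. The identity that makes our allocation feasible extends a theorem of Rayleigh, and we use Bernardi's (2010) proof. The auction, its link to the lattice walk, and Theorems 2–4 are new.

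Section 2 presents the model and Section 3 the bundling theorem. Section 4 constructs the auction, Section 5 proves its necessity, and Section 6 adds production costs. Section 7 concludes. Proofs are in the Appendix.

## 2 MODEL

A seller has one unit of each of $n$ goods and faces $N$ buyers. Buyer $i$ has value $v_{ij}\ge0$ for good $j$. If he receives the goods with probabilities $q_{ij}$ and pays $t_i$, his payoff is $\sum_jv_{ij}q_{ij}-t_i$. A partition $\mathcal K$ groups the goods into categories. Write $v_{iK}=\sum_{j\in K}v_{ij}$ and $v_K=(v_{1K},\dots,v_{NK})$, and let $F_K$ be the law of $v_K$ when $v$ has law $F$.

**Ambiguity.** The seller knows only that $F$ lies in a set $\mathcal F$. We call $\mathcal F$ *regular* if it is nonempty, convex and uniformly integrable. We call it *$\mathcal K$-Knightian* if every $F\in\mathcal F$ admits shares $\gamma_j\ge0$, summing to one within each category, with the following property:

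> For any jointly distributed vectors $(W_K)$ with marginal laws $(F_K)$, the array $v_{ij}=\gamma_jW_{iK}$, $j\in K$, has its law in $\mathcal F$.

Thus the seller cannot rule out any correlation across categories. Nor can she rule out that a category's value is split among its goods in fixed shares.

**Example 1.** The seller knows that $\mathbb E[v_{ij}]=m_j>0$ and $\mathbb E[\phi_{iK}(v_{iK})]\le s_{iK}$, where each $\phi_{iK}''$ is bounded below by a positive constant. If nonempty, this set is regular and $\mathcal K$-Knightian, with $\gamma_j=m_j/\mu_K$ and $\mu_K=\sum_{j\in K}m_j$. The same is true if the means and moments range over a compact convex set, as in Che and Zhong. The *mean–variance case* is $\operatorname{Var}(v_{iK})\le\sigma_K^2$.

**Information.** An information structure consists of a finite signal set for each buyer and a joint law of values and signals whose value marginal lies in $\mathcal F$. It is common knowledge among the buyers, and each observes only his own signal.

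**Mechanisms.** A mechanism gives each buyer a finite set of actions and maps action profiles to allocations, with $\sum_iq_{ij}\le1$, and to real payments. Each buyer has an action $0$, *withdrawal*, under which he receives and pays nothing.

A mechanism is a *$\mathcal K$-bundled auction* if each action is a list of bids $b_i=(b_{iK})_K$ and

$$q_{ij}(b)=q_{iK}(b_K)\ \text{ for } j\in K,\qquad t_i(b)=\sum_Kt_{iK}(b_K).$$

Let $\mathcal M_{\mathcal K}$ be the set of these mechanisms.

**Solution concept.** The *guarantee* $G(M)$ of a mechanism is the infimum of expected revenue over information structures and Bayes–Nash equilibria. The optimal guarantee is $R^*=\sup_MG(M)$. The *potential* of an information structure is the supremum of revenue over mechanisms and equilibria, and $\Pi^*$ is the infimum of the potentials. Finite games have equilibria, so $R^*\le\Pi^*$.

### 2.1 Discussion of the model

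**Information.** Buyers need not know their own values. With one buyer this makes no difference in Example 1, because his conditional expectations satisfy the same moment conditions. With several buyers it allows a winner's curse.

**Common shares.** The shares $\gamma_j$ must be the same for all buyers. Some such condition is needed: if two buyers are known to want different goods in a category, bundling them wastes surplus.

**Finiteness.** Finite action sets ensure that no guarantee holds merely because equilibria fail to exist. We describe auctions with continuous bids, and their guarantees are approached by restricting bids to fine grids.

## 3 ROBUST OPTIMALITY OF $\mathcal K$-BUNDLED AUCTIONS

Throughout, $a=(a_1,\dots,a_N)$ has independent standard exponential coordinates, $\partial_i=\partial/\partial a_i$, and $e_i$ is the $i$th unit vector.

A *rule* is a family of functions $q_{iK}:\mathbb R_+^N\to[0,1]$ such that $\sum_iq_{iK}\le1$, $q_{iK}=0$ when $a_i=0$, and $q_{iK}$ and $\partial_iq_{iK}$ are bounded and continuous.

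A family $V=(V_{iK})$ of functions on $\mathbb R_+^N$ is *feasible* if there is an $F\in\mathcal F$ such that each $V_K(a)$ equals $\mathbb E[v_K\mid a]$ for some coupling of $v_K\sim F_K$ with $a$. The feasible families form a convex set $\mathcal V$. Define

$$L(q)=\inf_{V\in\mathcal V}\ \sum_{i,K}\mathbb E\big[V_{iK}\,\partial_iq_{iK}\big].$$

**Theorem 1.** *If $\mathcal F$ is regular and $\mathcal K$-Knightian, then for every number of buyers*

$$R^*=\sup_{M\in\mathcal M_{\mathcal K}}G(M)=\sup_qL(q)=\Pi^*.$$

*Proof.* See Appendix A.1. ∎

**The seller's side.** In equilibrium, no buyer gains from always raising one of his bids slightly. Given a rule $q$, payments can be chosen so that these constraints alone force revenue of nearly $L(q)$. The payments are computed category by category.

**Nature's side.** Nature gives each buyer one signal $a_i$, which drives his expected values for all categories, and splits each category in fixed shares. Revenue is then at most the expected sum over categories of the highest nonnegative virtual value $V_{iK}-\partial_iV_{iK}$. Linking categories or splitting them cannot raise this bound.

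### 3.1 Implications of Theorem 1

In Example 1 with fixed $m_j$ and $s_{iK}$, the set $\mathcal V$ is a product over categories, so $L$ is a sum.

**Corollary 1.** *In that case, $R^*$ is the sum over $K$ of the optimal guarantees for selling bundle $K$ as a single good.*

It therefore remains to find the auction for one good.

## 4 THE RANDOM-WALK AUCTION

Let there be one good, with $\mathbb E[v_i]=\mu>0$ and $\operatorname{Var}(v_i)\le\sigma^2$ for every $i$, where $\sigma>0$. Then $\mathcal V$ consists of all $V\ge0$ that satisfy the same two conditions. Write $R_N(\mu,\sigma)$ for the optimal guarantee.

**The auction.** Fix a reserve parameter $\delta>0$. Given bids $a\in\mathbb R_+^N$, consider the following independent random vectors in the plane.

- Buyer $i$'s step $X_i$ has a uniform direction and length $\sqrt{\tau_i}$. Here $\tau_i$ is the first time that $s+\sqrt2B_s$ reaches $a_i$, for a standard Brownian motion $B$. It is inverse Gaussian, with mean $a_i$ and variance $2a_i$.
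- The seller's step $X_0$ has density $(\pi\delta)^{-1}e^{-|x|^2/\delta}$.

Buyer $i$ receives the good with probability

$$q_i^\delta(a)=\mathbb P\Big(|X_i|>\Big|\sum_{j\ne i}X_j\Big|\Big),\tag{1}$$

where the sum includes $j=0$. These events overlap, but their probabilities for $i=0,\dots,N$ add up to exactly one (Lemma A.3). For $a\ne0$, let $q^0(a)$ be given by (1) with $X_0=0$. This limit always sells the good and depends on neither $\mu$ nor $\sigma$.

Let $\rho_N$ be the expected number of returns to the origin of the walk on $\{0,1,2,\dots\}^N$ that starts there and always moves to a uniformly chosen neighbor. It is finite exactly when $N\ge3$.

**Theorem 2.**

1. *If $N\ge3$, then for all $\mu$ and $\sigma$,*
$$R_N(\mu,\sigma)\ \ge\ \sup_\delta L(q^\delta)\ \ge\ \mu-\sigma\sqrt{\rho_N}.$$
*The constant is the best possible: $(\mu-R_N)/\sigma\to\sqrt{\rho_N}$ as $\sigma/\mu\to0$.*
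2. *If $N=2$, then as $\sigma/\mu\to0$, both $\mu-R_2$ and $\mu-\sup_\delta L(q^\delta)$ are asymptotic to $\sigma\sqrt{(2/\pi)\log(\mu/\sigma)}$.*

*Proof.* See Appendix A.2. ∎

**Why a planar walk?** Let $p_i=\partial_iq_i$. By the Cauchy–Schwarz inequality, a rule guarantees at least

$$\sum_i\big(\mu\,\mathbb E[p_i]-\sigma\operatorname{sd}(p_i)\big).\tag{2}$$

Nature makes this tight by choosing $V_i$ affine and decreasing in $p_i$. The seller is willing to randomize among buyers only if their virtual values $V_i-\partial_iV_i$ tie. So $p_i-\partial_ip_i$ must be the same for all $i$.

For rule (1), this quantity is $\pi$ times the density of $X_0+\dots+X_N$ at the origin. It measures how likely the steps are to close up into a polygon, which does not depend on $i$.

**Why a lattice walk?** Expand $p_i$ in products of Laguerre polynomials, and attach the coefficient with index $x$ to the lattice edge from $x$ to $x+e_i$. The condition $\sum_iq_i=1$ then says that the coefficients form a unit flow out of the origin, and $\sum_i\mathbb E[p_i^2]$ is the energy of that flow. The least energy is the effective resistance to infinity, $(1+\rho_N)/N$. The planar walk shows that the least-energy flow has nonnegative allocation probabilities.

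### 4.1 Implications of Theorem 2

For $N\ge3$, the proof gives

$$\rho_N=\frac N{\pi^N}\int_{[0,\pi]^N}\frac{\prod_i(1+\cos\theta_i)}{2\sum_i(1-\cos\theta_i)}\,d\theta-1,
\qquad \frac1N\le\rho_N\le\frac{N+2}{(N+1)(N-2)}.\tag{3}$$

The value of competition can now be read from the loss $\mu-R_N$ as $\sigma/\mu\to0$. The first entry below follows from the formula of Carrasco et al. (2018).

| Buyers | 1 | 2 | 3 | many |
|---|---|---|---|---|
| Loss | $(3\mu\sigma^2)^{1/3}$ | $\sigma\sqrt{(2/\pi)\log(\mu/\sigma)}$ | $\approx1.077\,\sigma$ | $\approx\sigma/\sqrt N$ |

Three is thus the least number of buyers for which the loss is bounded by a multiple of $\sigma$. With several goods and $N\ge3$, Corollary 1 gives the guarantee $\sum_K(\mu_K-\sigma_K\sqrt{\rho_N})$, again with the best constant.

The same auction serves for the other convex moments when dispersion is small.

**Corollary 2.** *Let $N\ge3$, and let $\phi''$ be bounded below by a positive constant. Suppose the seller knows that $\mathbb E[v_i]=\mu$ and $\mathbb E[\phi(v_i)]\le\phi(\mu)+\phi''(\mu)\sigma^2/2$. As $\sigma\to0$, both $R^*$ and $\sup_\delta L(q^\delta)$ equal $\mu-\sigma\sqrt{\rho_N}+o(\sigma)$.*

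*Proof.* See Appendix A.2.1. ∎

## 5 NECESSITY OF THE RANDOM-WALK RULE

A more familiar auction might conceivably attain the same constant. The next theorem rules this out. Call $\bar q$ a *reduction* of a mechanism if each buyer $i$ has a map from $a_i\in\mathbb R_+$ to mixed actions such that $\bar q(a)$ is the resulting expected allocation.

**Theorem 3.** *Let $N\ge3$. Let $M_\ell$ be mechanisms for parameters $(\mu_\ell,\sigma_\ell)$ with $\sigma_\ell/\mu_\ell\to0$ and $(\mu_\ell-G(M_\ell))/\sigma_\ell\to\sqrt{\rho_N}$.*

1. *The $M_\ell$ have reductions that converge to $q^0$ in the weak-star topology of $L^\infty$.*
2. *For all large $\ell$, there is an action profile of $M_\ell$ at which one buyer's withdrawal strictly lowers another buyer's probability of winning.*

*Proof.* See Appendix A.3. ∎

**Why do standard auctions fall short?** In first-price, second-price, all-pay and proportional auctions, with any reserve, a rival's withdrawal never lowers a buyer's chance of winning. By Theorems 2 and 3, there is an $\eta_N>0$ such that every mechanism with this property loses at least $(\sqrt{\rho_N}+\eta_N)\sigma$ once $\sigma/\mu$ is small.

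Under rule (1), a low bidder who faces one high bidder almost never wins. Against two similar high bidders he does better, because their steps may nearly cancel. Theorem 3 shows that an effect of this kind is needed for the best constant.

## 6 PRODUCTION COSTS

Keep the knowledge of Section 4, but let the seller supply any quantities $q_i\ge0$ at cost $\frac c2(\sum_iq_i)^2$, where $c>0$. Guarantees and potentials now refer to profit. Write $Q^\delta=\sum_iq_i^\delta$ and $p_i^\delta=\partial_iq_i^\delta$.

**Theorem 4.** *Let $N\ge1$.*

1. *If $\sigma/\mu<\sqrt N/(N+1)$, there are $\delta,\beta>0$ such that $V_i=\beta(1-\delta p_i^\delta)$ has mean $\mu$ and variance $\sigma^2$. Then*
$$R^*=\Pi^*=\frac{\beta^2}{2c}\,\mathbb E\big[(Q^\delta)^2\big].$$
*The rule $(\beta/c)q^\delta$ is optimal, and $V$ is a worst case: their discretizations have guarantees and potentials converging to this value.*
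2. *Otherwise the variance bound is of no use to the seller, and $R^*=\Pi^*=N\mu^2/(2c(N+1))$.*

*Proof.* See Appendix A.4. ∎

In part 1, all virtual values equal $\beta Q^\delta$ at every signal profile, and so does the marginal cost. This is why no small-dispersion limit is needed.

## 7 CONCLUDING REMARKS

Categorical bundling survives competition among any number of buyers. For means and variances, the random-walk auction attains the best constant, and this requirement determines its allocation rule.

Two limits should be noted. With a fixed unit supply and a fixed ratio $\sigma/\mu$, we have the exact guarantee only as the variational problem of Theorem 1. The bound in Theorem 2 holds for all parameters, but it is shown to be tight only as $\sigma/\mu\to0$. Also, Theorems 2–4 assume that the same moments are known for all buyers, although Theorem 1 does not.

## A APPENDIX: PROOFS

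We use Sion's (1958) minimax theorem in this form: if a function on a product of two convex sets, one of them compact, is continuous and affine in each argument, then sup and inf commute.

### A.1 Proof of Theorem 1

For $h>0$, put $r=1/(e^h-1)$ and

$$J_i^hf(a)=f(a)-r\,[f(a+he_i)-f(a)].$$

Lemma A.1 below gives $\sup_qL(q)\le\sup_{\mathcal M_{\mathcal K}}G\le R^*\le\Pi^*$. We must show that $\Pi^*\le\sup_qL(q)$.

Let $\Lambda(q,V)=\sum_{i,K}\mathbb E[q_{iK}J_i^hV_{iK}]$. Here $q$ ranges over the weak-star compact set of measurable families with $q\ge0$ and $\sum_iq_{iK}\le1$. Lemma A.2 says that $\max_q\Lambda(q,V)\ge\Pi^*$ for each $V\in\mathcal V$. By the minimax theorem, a single $q$ satisfies $\Lambda(q,V)\ge\Pi^*$ for all $V\in\mathcal V$.

We smooth this $q$. Extend it by zero outside the orthant, and let $q^\varepsilon(a)=\mathbb E_\eta[q(a-\eta)]$, where $\eta$ has a smooth density with compact support in $(0,\varepsilon)^N$. Then $q^\varepsilon$ is a rule that vanishes outside the orthant. Its first two derivatives have bounds that depend on $\varepsilon$ but not on $h$.

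Given $V\in\mathcal V$ and a fixed $\eta$, put

$$c^\eta=\mathbb E[V\mathbf 1_{\{a\not\ge\eta\}}],\qquad V^\eta(a)=e^{-\sum_i\eta_i}V(a+\eta)+c^\eta.$$

Then $V^\eta\in\mathcal V$. To see this, replace $a$ by $a-\eta$ when $a\ge\eta$, and by an independent copy otherwise. The new vector is again exponential, and the conditional expectation of values given it is $V^\eta$.

A change of variables gives

$$\Lambda(q(\cdot-\eta),V)=\Lambda(q,V^\eta)-\sum_{i,K}c^\eta_{iK}\mathbb E[q_{iK}]\ \ge\ \Pi^*-\omega(\varepsilon).$$

Here $\omega(\varepsilon)\to0$ uniformly in $V$, $\eta$ and $h$, by uniform integrability and $\mathbb P(a\not\ge\eta)\le N\varepsilon$. Average over $\eta$ and use $re^h=1+r$:

$$\Pi^*-\omega(\varepsilon)\le\Lambda(q^\varepsilon,V)=\sum_{i,K}\mathbb E\Big[V_{iK}(a)\,(1+r)\big(q^\varepsilon_{iK}(a)-q^\varepsilon_{iK}(a-he_i)\big)\Big].$$

For $h\le1$, the factor multiplying $V_{iK}$ is within $C_\varepsilon h$ of $\partial_iq^\varepsilon_{iK}$. Means are bounded on $\mathcal V$, so $L(q^\varepsilon)\ge\Pi^*-\omega(\varepsilon)-C'_\varepsilon h$. Let $h\to0$ and then $\varepsilon\to0$. ∎

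The two lemmas use a grid. For an integer $T\ge2$, let $x_i(a)=\min\{\lfloor a_i/h\rfloor,T\}$, and let $\nu^\circ$ be the law of $x(a)$. For a function on $\{0,\dots,T\}^N$, let $\nabla_if(x)=r[f(x+e_i)-f(x)]$ if $x_i<T$, and $\nabla_if(x)=0$ otherwise. Since $r\,\mathbb P(x_i=y)=\mathbb P(x_i>y)$ for $y<T$, averaging over $x_i$ alone gives

$$\mathbb E_{x_i}[\nabla_if]=\mathbb E_{x_i}[f]-f(0,x_{-i}).\tag{4}$$

**Lemma A.1.** *For any rule $q$, there are $\mathcal K$-bundled auctions with bids in $\{0,\dots,T\}$ and allocations $\hat q_{iK}(b_K)=q_{iK}(hb_K)$ whose guarantees are at least $L(q)-o(1)$ as $h\to0$ and $hT\to\infty$.*

*Proof.* For a family $\nu=(\nu_K)$ of laws on $\{0,\dots,T\}^N$, let

$$\Phi(\nu)=\inf\sum_{i,K}\mathbb E\big[v_{iK}\nabla_i\hat q_{iK}(b_K)\big].$$

The infimum is over $F\in\mathcal F$ and couplings of $v_K\sim F_K$ with $b_K\sim\nu_K$. The function $\Phi$ is finite and convex, and $\nu^\circ$ has full support. So $\Phi$ has a subgradient $(\Xi_K)$ at $(\nu^\circ,\dots,\nu^\circ)$. Writing $\Phi^\circ$ for its value there,

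$$\Phi(\nu)\ge\Phi^\circ+\sum_K\int\Xi_K\,d(\nu_K-\nu^\circ).\tag{5}$$

With expectations under $\nu^\circ$, put

$$\xi_{iK}=\mathbb E[\Xi_K\mid x_1,\dots,x_i]-\mathbb E[\Xi_K\mid x_1,\dots,x_{i-1}].$$

Define payments recursively by $t_{iK}(0,x_{-i})=0$ and $\nabla_it_{iK}-t_{iK}=\xi_{iK}$ for $x_i<T$. By (4), both sides of this equation have mean zero in $x_i$, so it also holds at $x_i=T$. Hence

$$\sum_i(\nabla_it_{iK}-t_{iK})=\Xi_K-\int\Xi_K\,d\nu^\circ.$$

Take any information structure and equilibrium, with bid laws $\nu_K$. Buyer $i$ does not gain from raising $b_{iK}$ by one whenever it is below $T$. Thus $\mathbb E[v_{iK}\nabla_i\hat q_{iK}-\nabla_it_{iK}]\le0$. Adding these inequalities to revenue and using (5),

$$\sum_{i,K}\mathbb E[t_{iK}]\ \ge\ \Phi(\nu)-\sum_K\int\Xi_K\,d(\nu_K-\nu^\circ)\ \ge\ \Phi^\circ.$$

Finally, any coupling of $v_K$ with $b_K\sim\nu^\circ$ extends to one in which $b_K=x(a)$. The difference $\nabla_i\hat q_{iK}(x(a))-\partial_iq_{iK}(a)$ is uniformly bounded and tends to zero pointwise. Uniform integrability gives $\Phi^\circ\ge L(q)-o(1)$. ∎

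**Lemma A.2.** *For every $V\in\mathcal V$ and $h>0$,*
$$\Pi^*\le\sum_K\mathbb E\big[\max_i(J_i^hV_{iK})^+\big].$$

*Proof.* Take the couplings that define $V$, make them conditionally independent given $a$, and split each category in the shares $\gamma_j$. The resulting law of values lies in $\mathcal F$. Give buyer $i$ the signal $x_i(a)$, and let $\hat V=\mathbb E[V\mid x]$.

Fix a mechanism and equilibrium, with expected allocations $\bar q_{ij}(x)$ and interim utilities $U_i(x_i)$. Signals are independent, type $x_i+1$ can imitate type $x_i$, and $U_i(0)\ge0$. So (4) gives

$$\mathbb E[U_i]\ge\mathbb E[\nabla_iU_i]\ge\sum_K\sum_{j\in K}\gamma_j\,\mathbb E\big[\bar q_{ij}\nabla_i\hat V_{iK}\big].$$

Revenue is surplus less utilities, so it is at most $\sum_K\mathbb E[\max_i(\hat V_{iK}-\nabla_i\hat V_{iK})^+]$.

If $x_i\le T-2$, memorylessness gives $\hat V_{iK}-\nabla_i\hat V_{iK}=\mathbb E[J_i^hV_{iK}\mid x]$. Otherwise this quantity is at most $(1+r)\hat V_{iK}$. Therefore

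$$\max_i(\hat V_{iK}-\nabla_i\hat V_{iK})^+\le\mathbb E\Big[\max_i(J_i^hV_{iK})^++(1+r)\sum_iV_{iK}\mathbf 1_{\{x_i\ge T-1\}}\,\Big|\,x\Big].\tag{6}$$

Take expectations and let $T\to\infty$. ∎

### A.2 Proof of Theorem 2

Work in $L^2$ of the law of $a$, and define

$$P_if(a)=\int_0^\infty f(a+te_i)e^{-t}\,dt,\qquad I_if(a)=\int_0^{a_i}f(s,a_{-i})\,ds.$$

Minkowski's inequality gives $\|P_i\|\le2$, and Fubini's theorem gives $I_i=P_i^*$. In particular, every rule satisfies

$$\mathbb E[P_if\cdot\partial_iq_i]=\mathbb E[fq_i],\qquad \mathbb E[\partial_iq_i]=\mathbb E[q_i].\tag{7}$$

If $V_i=P_ik$, then $J_i^hV_i(a)=(1-e^{-h})^{-1}\int_0^hk(a+te_i)e^{-t}dt$. Letting $h\to0$ in Lemma A.2 shows that

$$\Pi^*\le\mathbb E[k]\quad\text{if $k\ge0$ is bounded and continuous and }(P_ik)_i\in\mathcal V.\tag{8}$$

Let

$$d(a)=\frac1\delta\,\mathbb E\Big[e^{-|X_1+\dots+X_N|^2/\delta}\,\Big|\,a\Big],\qquad g=g(\delta)=\mathbb E[d],\qquad w=\sqrt{Ng-(1-\delta g)^2}.$$

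By Lemma A.3 below, $q^\delta$ is a rule, $p_i^\delta=P_id$, and $\sum_iq_i^\delta=1-\delta d$. By symmetry and (7), each $p_i^\delta$ has mean $\bar p=(1-\delta g)/N$. Lemma A.4 gives $\sum_i\|p_i^\delta\|^2<g$. Hence $w>0$ and $\operatorname{sd}(p_i^\delta)\le w/N$.

**Lower bound.** By (2),

$$L(q^\delta)\ge\mu(1-\delta g)-\sigma w.\tag{9}$$

**Upper bound.** Suppose $N\sigma\le\delta w\mu$, and put $k=\mu-(N\sigma/w)(d-\bar p)$. Since $d\le1/\delta$, we have $k\ge0$. The function $P_ik=\mu-(N\sigma/w)(p_i^\delta-\bar p)$ is nonnegative, with mean $\mu$ and variance at most $\sigma^2$. By (8),

$$R_N\le\mu-\sigma\,\frac{Ng-1+\delta g}{w}.\tag{10}$$

**Part 1.** By Lemma A.4, $Ng\to1+\rho_N$ as $\delta\to0$, so $w\to\sqrt{\rho_N}$. The inequality follows from (9) and Theorem 1. For each fixed $\delta$, (10) applies once $\sigma/\mu$ is small. Its coefficient of $\sigma$ tends to $\sqrt{\rho_N}$ as $\delta\to0$, which gives the limit.

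**Part 2.** Here Lemma A.4 gives $g\sim\pi^{-1}\log(1/\delta)$, so $w\sim\sqrt{2g}$. Put $\varepsilon=\sigma/\mu$. In (9) take $\delta=\varepsilon/\log(1/\varepsilon)$, so that $\mu\delta g=O(\sigma)$. In (10) take $\delta=\varepsilon$, which is allowed once $w\ge2$. Both bounds on the loss are asymptotic to $\sigma\sqrt{(2/\pi)\log(1/\varepsilon)}$. ∎

**Lemma A.3.** *The function $d$ is continuous with $0<d\le1/\delta$. Moreover, $q_i^\delta=I_iP_id$ and $\delta d+\sum_{i=1}^Nq_i^\delta=1$.*

*Proof.* Let $\tau(y)$ be the hitting time of level $y$. Optional stopping gives

$$\mathbb E[e^{-u\tau(y)}]=e^{-\kappa y},\qquad u=\kappa+\kappa^2,\quad\kappa>0.$$

So $\tau(y)$ is continuous in law, and $d$ is continuous. Its bounds are immediate.

For bounded measurable $f$, we claim that

$$\int_0^y\!\!\int_0^\infty\mathbb E[f(\tau(z+t))]\,e^{-t}\,dt\,dz=\mathbb E\int_0^{\tau(y)}f(s)\,ds.\tag{11}$$

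Each side integrates $f$ against a finite measure. For $f(s)=e^{-us}$, both equal $(1-e^{-\kappa y})/(\kappa+\kappa^2)$. So the measures coincide.

Condition on $\tau=(\tau_1,\dots,\tau_N)$, and let $D(\tau)=\delta^{-1}\mathbb E[e^{-|X_1+\dots+X_N|^2/\delta}\mid\tau]$. The vector $\sum_{j\ne i}X_j$, which includes $X_0$, has a rotation-invariant density. Its value at radius $\sqrt s$ is $D(s,\tau_{-i})/\pi$. Integrating over a disc,

$$\mathbb P\Big(|X_i|>\Big|\sum_{j\ne i}X_j\Big|\ \Big|\ \tau\Big)=\int_0^{\tau_i}D(s,\tau_{-i})\,ds.$$

Now (11) gives $q_i^\delta=I_iP_id$.

Since $\mathbb P(|X_0|>z)=e^{-z^2/\delta}$, we have $\delta d=\mathbb P(|X_0|>|\sum_{j\ge1}X_j|)$. It remains to prove that

$$\sum_{i=0}^N\mathbb P\Big(|X_i|>\Big|\sum_{j\ne i}X_j\Big|\Big)=1\tag{12}$$

for independent rotation-invariant planar vectors such that $X_0$ has a density. We follow Bernardi (2010).

For three vectors, condition on their lengths. If the lengths form a nondegenerate triangle, the law of cosines shows that each probability is the opposite angle divided by $\pi$. The three therefore add to one. If one length exceeds the sum of the others, the probabilities are $1,0,0$. The borderline case has probability zero.

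In general, apply this to $X_0$, $X_N$ and $Z=X_1+\dots+X_{N-1}$. It shows that the terms $i=0$ and $i=N$ of (12) add to $\mathbb P(|X_0+X_N|>|Z|)$. So merging $X_N$ into $X_0$ leaves the sum unchanged. Repeating until one vector remains proves (12). ∎

**Lemma A.4.** *For all $N$, $\sum_i\|p_i^\delta\|^2<g(\delta)$ and $\delta g(\delta)\to0$ as $\delta\to0$. If $N=2$, then $g(\delta)\sim\pi^{-1}\log(1/\delta)$. If $N\ge3$, then:*

- *$Ng(\delta)\to1+\rho_N<\infty$, and (3) holds;*
- *$p_i^\delta$ converges in $L^2$ to a function $p_i^0$ with mean $1/N$ and standard deviation $\sqrt{\rho_N}/N$, and $q_i^0=I_ip_i^0$.*

*Proof.* The products of Laguerre polynomials $\mathsf L_x(a)=\prod_i\mathsf L_{x_i}(a_i)$, for $x\in\{0,1,\dots\}^N$, form an orthonormal basis. They satisfy $\mathsf L_0=1$ and $I_i\mathsf L_x=\mathsf L_x-\mathsf L_{x+e_i}$. Let $\Delta=\sum_iI_iP_i$. If $f$ has coefficients $\hat f(x)$, then

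$$\langle f,\Delta f\rangle=\sum_i\|P_if\|^2=\sum_{x,i}\big(\hat f(x)-\hat f(x+e_i)\big)^2.$$

Thus $\Delta$ is the graph Laplacian of $\{0,1,\dots\}^N$. Lemma A.3 says that $d=(\delta+\Delta)^{-1}1$.

For $N=1$, the unitary map $\mathsf L_x\mapsto\sqrt{2/\pi}\cos((x+\frac12)\theta)$ onto $L^2(0,\pi)$ turns $\Delta$ into multiplication by $2(1-\cos\theta)$. So for general $N$, the spectral measure $\chi$ of $\Delta$ at the vector $1$ is the law of $2\sum_i(1-\cos\theta_i)$, where the $\theta_i$ are independent with density $(1+\cos\theta)/\pi$. Hence

$$g(\delta)=\int\frac{\chi(d\lambda)}{\delta+\lambda},\qquad \sum_i\|p_i^\delta\|^2=\int\frac{\lambda\,\chi(d\lambda)}{(\delta+\lambda)^2}.$$

The first two claims follow. Near $\theta=0$, the integrand for $g$ is asymptotic to $(2/\pi)^N/(\delta+|\theta|^2)$. This gives the claim for $N=2$, and shows that $g(0)<\infty$ exactly when $N\ge3$.

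The number $g(0)$ is the expected time spent at the origin by the walk that crosses each edge at rate one. Each visit lasts $1/N$ on average, so $Ng(0)=1+\rho_N$. This is the formula in (3).

For $N\ge3$, dominated convergence gives

$$\sum_i\|p_i^\delta-p_i^{\delta'}\|^2=\int\lambda\Big(\frac1{\delta+\lambda}-\frac1{\delta'+\lambda}\Big)^2\chi(d\lambda)\to0\qquad(\delta,\delta'\to0).$$

The limit has mean $1/N$ and second moment $g(0)/N$, hence variance $\rho_N/N^2$. When $X_0=0$ and $a\ne0$, ties in (1) have probability zero. So $q^0$ is continuous off the origin and $q^\delta\to q^0$ there. Thus $q_i^0=I_ip_i^0$.

For the bounds in (3), the walk returns in two steps with probability $1/(N+1)$, so $\rho_N\ge1/N$. Next let $A=\sum_ia_i$ and $f_i=(A-a_i)/A^2$. Then $I_if_i=a_i/A$ and $\|f_i\|^2=1/((N+1)(N-2))$. Therefore

$$g=\sum_i\langle d,I_if_i\rangle=\sum_i\langle p_i^\delta,f_i\rangle\le\Big(g\sum_i\|f_i\|^2\Big)^{1/2}.$$

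So $g\le N/((N+1)(N-2))$, which gives the upper bound. ∎

#### A.2.1 Proof of Corollary 2

Let $H(y)=2[\phi(\mu+y)-\phi(\mu)-\phi'(\mu)y]/\phi''(\mu)$. A feasible $V$ has $Y_i=V_i-\mu$ with mean zero and $\mathbb E[H(Y_i)]\le\sigma^2$. We have $H(y)/y^2\to1$ as $y\to0$, and $H(y)\ge y^2/C$ for a constant $C$.

Given $\varepsilon\in(0,1)$, choose $\eta>0$ so that $y^2\le(1+\varepsilon)^2H(y)$ for $|y|\le\eta$. The event $E_i=\{|Y_i|>\eta\}$ has probability at most $C\sigma^2/\eta^2$. Applying Cauchy–Schwarz on $E_i$ and on its complement,

$$\big|\mathbb E[Y_i(p_i^0-\tfrac1N)]\big|\le(1+\varepsilon)\sigma\frac{\sqrt{\rho_N}}N+\sqrt C\,\sigma\,\big\|(p_i^0-\tfrac1N)\mathbf 1_{E_i}\big\|.$$

The last term is $o(\sigma)$ uniformly in $V$. Since $p_i^\delta\to p_i^0$ in $L^2$ and $\mathcal V$ is bounded in $L^2$, this gives $\sup_\delta L(q^\delta)\ge\mu-(1+\varepsilon)\sigma\sqrt{\rho_N}-o(\sigma)$.

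For the upper bound, fix $\delta$ and use the function $k$ behind (10), with $(1-\varepsilon)\sigma$ in place of $\sigma$. Then $P_ik-\mu$ is uniformly $O(\sigma)$, so $(P_ik)_i$ is feasible for small $\sigma$. Apply (8), and let $\sigma\to0$ and then $\delta,\varepsilon\to0$. ∎

### A.3 Proof of Theorem 3

**Part 1.** By Lemma A.5 below, $M_\ell$ has a reduction $\bar q^\ell$ that is a rule and satisfies

$$L(\bar q^\ell)\ge\mu_\ell-\sigma_\ell\big(\sqrt{\rho_N}+o(1)\big).\tag{13}$$

By weak-star compactness, it suffices to show that every subsequential limit $q$ equals $q^0$. Testing (13) with $V_i\equiv\mu_\ell$ shows that $\sum_iq_i=1$ almost everywhere.

For bounded $f$, define $\Gamma_i(f)=\mathbb E[fq_i]-\mathbb E[P_if]\,\mathbb E[q_i]$. This functional vanishes on constants. The Laguerre formula shows that $P_i$ is injective, so $P_if$ is constant only if $f$ is.

Given bounded nonconstant $f_1,\dots,f_N$, the family

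$$V_i=\mu_\ell-\sigma_\ell\,\frac{P_if_i-\mathbb E[P_if_i]}{\operatorname{sd}(P_if_i)}$$

is feasible for large $\ell$. Insert it in (13), use (7) and $\sum_i\bar q_i^\ell\le1$, and pass to the limit:

$$\sum_i\frac{\Gamma_i(f_i)}{\operatorname{sd}(P_if_i)}\le\sqrt{\rho_N}.$$

The $f_i$ can be chosen separately and with either sign. By the Riesz representation theorem, there are mean-zero $y_i\in L^2$ with

$$\Gamma_i(f)=\langle y_i,P_if\rangle,\qquad\sum_i\|y_i\|\le\sqrt{\rho_N}.$$

Comparing with the definition of $\Gamma_i$ gives $q_i=I_i(y_i+\mathbb E[q_i])$.

Now take $f=d$. Since $\sum_iq_i=1$, we have $\sum_i\Gamma_i(d)=g-\bar p$, which tends to $\rho_N/N$ as $\delta\to0$. By Lemma A.4,

$$\frac{\rho_N}N=\sum_i\big\langle y_i,\,p_i^0-\tfrac1N\big\rangle\le\frac{\sqrt{\rho_N}}N\sum_i\|y_i\|\le\frac{\rho_N}N.$$

Equality in Cauchy–Schwarz gives $y_i=c_i(p_i^0-1/N)$ for constants $c_i$. Hence

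$$q_i=c_iq_i^0+(\mathbb E[q_i]-c_i/N)\,a_i.$$

Boundedness forces the last coefficient to vanish. So $\sum_ic_iq_i^0=1$ almost everywhere, and by continuity at every $a\ne0$. Taking $a=e_i$ gives $c_i=1$.

**Part 2.** Suppose that, along a subsequence, a withdrawal never lowers a rival's allocation. Withdrawing buyers $3,\dots,N$ one at a time shows that

$$q_1(b_1,b_2,z)+q_2(b_1,b_2,z')\le q_1(b_1,b_2,0)+q_2(b_1,b_2,0)\le1$$

for all action profiles $z,z'$ of those buyers. The outer inequality passes to reductions, and then almost everywhere to their weak-star limit. By Part 1 and continuity, for every $A>0$,

$$q_1^0(1,A,A,0,\dots,0)+q_2^0(1,A,0,\dots,0)\le1.\tag{14}$$

The second term is $\mathbb P(\tau_2>\tau_1)$. Comparing both times with $A/2$ and using Markov's and Chebyshev's inequalities, it is at least $1-10/A$.

For the first term, Chebyshev's inequality shows that, with probability at least $1/4$, both $|X_2|$ and $|X_3|$ lie within $2$ of $\sqrt A$. Independently, their directions are within $1/(\sqrt A+2)$ of opposite with probability $1/(\pi(\sqrt A+2))$. On these events $|X_2+X_3|\le5$. So the first term is at least

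$$\frac{\mathbb P(\tau(1)>25)}{4\pi(\sqrt A+2)}.$$

For large $A$ this exceeds $10/A$, contradicting (14). ∎

The next lemma is a continuous-time form of the dual reduction of Brooks and Du (2024b).

**Lemma A.5.** *In the setting of Section 4, every mechanism $M$ has, for every $\varepsilon>0$, a reduction $\bar q$ that is a rule and satisfies $L(\bar q)\ge G(M)-\varepsilon$.*

*Proof.* Summarize a joint law of values and action profiles $b$ by the probabilities $\nu(b)$ and the numbers $y_i(b)=\mathbb E[v_i\mathbf 1_b]\ge0$. By Jensen's inequality, the moment conditions imply

$$\sum_by_i(b)=\mu,\qquad\sum_b\frac{y_i(b)^2}{\nu(b)}\le\mu^2+\sigma^2,$$

with $0/0=0$ and $y^2/0=\infty$ for $y>0$. These conditions define a compact convex set $Z$. Each $z\in Z$ comes from an information structure with signals $b\sim\nu$ and values $y_i(b)/\nu(b)$.

Suppose the buyers play their signals. Let $\mathrm{Rev}(z)$ be revenue, and let $u_i(b_i,b_i';z)$ be buyer $i$'s ex ante gain from playing $b_i'$ at signal $b_i$. Both are linear in $z$. If no gain is positive, then $\mathrm{Rev}(z)\ge G(M)$. By compactness, for some large $C$,

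$$\mathrm{Rev}(z)+C\sum_{i,b_i,b_i'}u_i(b_i,b_i';z)^+\ge G(M)-\varepsilon\quad\text{on }Z.$$

The minimax theorem gives numbers $\alpha_i(b_i,b_i')\in[0,C]$ such that

$$\mathrm{Rev}(z)+\sum_{i,b_i,b_i'}\alpha_i(b_i,b_i')\,u_i(b_i,b_i';z)\ge G(M)-\varepsilon\quad\text{on }Z.\tag{15}$$

Run independent Markov chains on the buyers' action sets, started at withdrawal, with jump rates $\alpha_i$. Let $b_i$ be the state of chain $i$ at time $a_i$. Let $\bar q(a)$ and $\bar t(a)$ be the expected allocations and payments. Then $\bar q$ is a rule, and $\bar t_i$ is bounded and vanishes at $a_i=0$.

For $V\in\mathcal V$, apply (15) to the law of $(V(a),b)$. By Kolmogorov's forward equation, it reads

$$\sum_i\mathbb E\big[\bar t_i-\partial_i\bar t_i+V_i\,\partial_i\bar q_i\big]\ge G(M)-\varepsilon.$$

Integration by parts gives $\mathbb E[\partial_i\bar t_i]=\mathbb E[\bar t_i]$, which proves the lemma. ∎

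### A.4 Proof of Theorem 4

We first extend the two lemmas of Appendix A.1. Lemma A.1 does not use the bound $\sum_iq_i\le1$. Subtracting expected cost from $\Phi$ preserves convexity, since that term is linear in $\nu$. So discretizations of a bounded rule with total $Q$ guarantee, in the limit, at least

$$\sum_i\big(\mu\,\mathbb E[\partial_iq_i]-\sigma\operatorname{sd}(\partial_iq_i)\big)-\tfrac c2\,\mathbb E[Q^2].\tag{16}$$

In Lemma A.2, convexity of the cost and maximization over quantities bound profit by $\frac1{2c}\mathbb E[\max_i((\hat V_i-\nabla_i\hat V_i)^+)^2]$. Take $L^2$ norms in (6), and let $T\to\infty$ and then $h\to0$. For continuous $k\ge0$ of at most linear growth with $(P_ik)_i\in\mathcal V$, this gives

$$\Pi^*\le\mathbb E[k^2]/(2c).\tag{17}$$

**Part 1.** We have $Q^\delta=1-\delta d=\Delta(\delta+\Delta)^{-1}1$, which is $L^2$-continuous in $\delta$, and $P_iQ^\delta=1-\delta p_i^\delta$. Put $A=\sum_ia_i$.

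As $\delta\to0$, $Q^\delta\to1$ in $L^2$, because $0\le\delta d\le1$ and $\delta g\to0$. As $\delta\to\infty$, $\delta Q^\delta\to\Delta1=A$, and $P_iA=1+A$. So the ratio $\operatorname{sd}(P_iQ^\delta)/\mathbb E[P_iQ^\delta]$ is continuous, with limits $0$ and $\sqrt N/(N+1)$. Choose $\delta$ at which it equals $\sigma/\mu$, and set $\beta=\mu/\mathbb E[P_iQ^\delta]$.

Then $V_i=P_i(\beta Q^\delta)$ has the required moments, and (17) gives $\Pi^*\le\beta^2\mathbb E[(Q^\delta)^2]/(2c)$.

Since $V_i$ is affine and decreasing in $p_i^\delta$, Cauchy–Schwarz holds with equality. Together with (7), this gives

$$\sum_i\big(\mu\,\mathbb E[p_i^\delta]-\sigma\operatorname{sd}(p_i^\delta)\big)=\sum_i\mathbb E[V_ip_i^\delta]=\beta\,\mathbb E[(Q^\delta)^2].$$

So (16) for the rule $(\beta/c)q^\delta$ equals $\beta^2\mathbb E[(Q^\delta)^2]/(2c)$, and the two bounds agree.

**Part 2.** Take $k=\mu A/(N+1)$. Then $P_ik$ has mean $\mu$ and variance $N\mu^2/(N+1)^2\le\sigma^2$. Since $\mathbb E[A^2]=N(N+1)$, (17) gives $\Pi^*\le N\mu^2/(2c(N+1))$.

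For the lower bound, take $q_i=\lambda S\tanh(a_i/S)$ with $\lambda=\mu/(c(N+1))$, and let $S\to\infty$. Then (16) tends to

$$N\mu\lambda-\tfrac c2\lambda^2N(N+1)=\frac{N\mu^2}{2c(N+1)}.\qquad∎$$
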